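\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\def \RR {{\mathbb R}}
\def \ZZ {{\mathbb Z}}
\def \dd {{\,\mathrm d}}
\def \action {\mathcal{A}}
\def \cont {\mathcal{C}}
\def \vjump {\Delta_{\mathrm{vel}}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{\sc Parabolic trajectories and chaos:\\ the Sitnikov problem\\ at every eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorem of Alekseev and Moser on chaotic motions in the Sitnikov problem is known for
small eccentricity and, by analyticity, outside an unspecified discrete set of eccentricities.
We prove that there are no exceptional values.

For every $e\in(0,1)$ we find all parabolic trajectories that cross the plane of the primaries once.
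Up to symmetries there are exactly two, and both are transversal homoclinic orbits to infinity.
We also show that every sequence of integers larger than $Ce^{-3/2}$ is realized as a sequence of return
times, where $C$ is an absolute constant and the exponent is optimal. To show that one of the two trajectories minimizes the action, we adapt the constrained
parabolic minimizers of Barutello, Terracini and Verzini, with the time of crossing in place of the
homogeneity exponent.
\end{abstract}

%======================================
\section{Introduction and Main Results}\label{sec:intro}
%======================================

Let two bodies of mass $1/2$ describe Keplerian ellipses of eccentricity $e\in(0,1)$ and period $2\pi$.
A massless body on the axis through their center of mass, orthogonal to their plane, obeys
\begin{equation}\label{eq:sit}
\ddot z=\partial_zV(t,z),\qquad V(t,z)=\frac{1}{\sqrt{z^2+\rho(t)^2}},
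\end{equation}
where
\[
\rho=\frac{1-e\cos E}{2},\qquad t=E-e\sin E .
\]
The primaries are at the pericenter for $t\in2\pi\ZZ$ and at the apocenter for $t\in\pi+2\pi\ZZ$.
Equation \eqref{eq:sit} is invariant under $z\mapsto-z$, $t\mapsto-t$ and $t\mapsto t+2\pi$.

Sitnikov \cite{Sit} used this model to give the first example of an oscillatory motion, that is, an unbounded
solution which does not tend to infinity. Alekseev \cite{Ale} and Moser \cite{Mos} then made it the standard
example of chaos in celestial mechanics. Their theory has one hypothesis: the stable and unstable manifolds of
infinity, constructed by McGehee \cite{McG}, must meet transversally. This is checked by a first order expansion
at $e=0$, and analyticity extends it to all $e$ outside a discrete set, about which the argument says nothing.
The Melnikov method \cite{DH,GP} is perturbative as well. As far as we know, it has remained open whether
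exceptional eccentricities exist.

The aim of this paper is to show that they do not. We study the orbits along which the two manifolds meet
as critical points of the action
\[
\action([a,b];z):=\int_a^b\frac12\dot z^2+V(t,z)\dd t .
\]

\begin{definition}\label{def:par}
A \emph{parabolic arc} issuing from $\tau\in\RR$ is a solution of \eqref{eq:sit} on $[\tau,+\infty)$ such that
\[
z(\tau)=0,\qquad z>0\ \text{ on }(\tau,+\infty),\qquad \dot z(t)\to0\ \text{ as }t\to+\infty .
\]
A \emph{parabolic trajectory} with crossing time $\tau$ is a solution on $\RR$ such that
\begin{itemize}
\item $z(t)$ has the sign of $t-\tau$;
\item $\dot z(t)\to0$ as $t\to\pm\infty$.
\end{itemize}
It is a (fixed time) \emph{Morse minimizer} if $\action([a,b];z)\le\action([a,b];w)$ for all $a<b$ and all
$w\in H^1(a,b)$ that agree with $z$ at $a$ and $b$.
\end{definition}

Exactly one parabolic arc issues from each $\tau$, and its initial speed $v(\tau)$ is a $2\pi$-periodic function of class
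$\cont^1$ (Proposition \ref{prop:field}). Describe a crossing of the plane by its time $\tau$ and its speed $u$.
The curves
\begin{equation}\label{eq:curves}
u=v(\tau)\qquad\text{and}\qquad u=v(-\tau)
\end{equation}
are then the first traces of the stable and of the unstable manifold of infinity. They coincide when $e=0$.

\begin{theorem}\label{theo:main}
Let $e\in(0,1)$. Then
\begin{itemize}
\item $v(\tau)<v(-\tau)$ for $0<\tau<\pi$, so that a parabolic trajectory with crossing time $\tau$ exists
if and only if $\tau\in\pi\ZZ$, and it is unique;
\item $v'(0)<0<v'(\pi)$, so that all the intersections of the curves \eqref{eq:curves} are transversal;
\item the parabolic trajectory with crossing time $\pi$ is a Morse minimizer.
\end{itemize}
\end{theorem}

Let $P$ be the map that sends a crossing $(\tau\bmod2\pi,u)$ to the next one, when there is one.
Alekseev and Moser prove the following (\cite{Ale}; \cite[Chapters III and VI]{Mos}, where $e$ is taken small in order to
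obtain the transversality). \emph{Suppose that the curves \eqref{eq:curves} cross transversally at a point with $\tau\in\pi\ZZ$.
Then near that point $P$ has an invariant set on which it is topologically conjugate to the full shift on
countably many symbols, and \eqref{eq:sit} has no nonconstant real analytic first integral which is $2\pi$-periodic in $t$.}
Theorem \ref{theo:main} therefore gives the following, which is the only statement of this paper that depends on an earlier result about \eqref{eq:sit}.

\begin{corollary}\label{coro:moser}
For every $e\in(0,1)$ the return map of the Sitnikov problem contains the full shift on countably many symbols,
and the problem has no nonconstant real analytic first integral which is $2\pi$-periodic in time.
\end{corollary}

The first and third statements of Theorem \ref{theo:main} are modeled on results of Barutello, Terracini and Verzini \cite{BTV1,BTV2}, who study homogeneous
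anisotropic potentials. There, entire parabolic solutions exist only for special values of a parameter, the homogeneity exponent.
They introduce constrained minimizers, which exist for all values but may have a jump. They read the jump from the
relative position of a stable and an unstable manifold, and show by comparison that it vanishes at most once.
For the third statement we adapt their constrained minimizers to a potential which is neither homogeneous nor autonomous. Our constraint is $z(\tau)=0$, and our
parameter is $\tau$. The whole theorem rests on a new estimate which determines the sign of the jump for all $\tau$ and all $e$.

Minimizing parabolic motions in the $n$-body problem were constructed by Maderna and Venturelli \cite{MV}; for
the restricted problem see Chen and Yu \cite{CY}. Variational methods were used by Shibayama \cite{Shi} to realize symbolic sequences in
the limit case $e=1$, where the primaries collide. Paradela and Terracini \cite{PT} used them to find oscillatory motions in a
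restricted isosceles problem with colliding primaries, for almost every angular momentum. In the planar circular restricted
problem, Guardia, Mart\'in and Seara \cite{GMS} obtained oscillatory motions for all mass ratios, at large Jacobi constant.

Our estimate is uniform in $e$, and this leads to a quantitative form of Moser's theorem. We say that a solution
\emph{realizes} a sequence of integers $(n_k)_{k\in\ZZ}$ if its zeros form an increasing sequence $(\tau_k)_{k\in\ZZ}$
and the primaries pass $n_k$ times through the pericenter during $[\tau_k,\tau_{k+1})$. In \cite{Mos} the return times are
required to exceed a number which depends on $e$ in an unspecified way.

\begin{theorem}\label{theo:symb}
There exists an absolute constant $C$ such that, for every $e\in(0,1)$, every sequence of integers with
\[
n_k\ge Ce^{-3/2}\qquad\text{for all }k\in\ZZ
\]
is realized by a solution of \eqref{eq:sit}. In particular, oscillatory motions exist for every $e\in(0,1)$.
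\end{theorem}

Thus the threshold stays bounded as $e\to1$. Its growth as $e\to0$ cannot be improved.

\begin{proposition}\label{prop:sharp}
There exists an absolute constant $c>0$ with the following property. If $e\in(0,1)$, $N\ge1$, and every sequence of integers $n_k\ge N$ is realized,
then $N\ge ce^{-3/2}$.
\end{proposition}

The paper is organized as follows. In Section \ref{sec:phase} we construct the parabolic arcs and compare them
at equal heights. Section \ref{sec:constr} introduces the constrained minimizers and their velocity jump.
In Section \ref{sec:jump} we determine the sign of the jump and prove Theorem \ref{theo:main}.
Section \ref{sec:other} contains the proofs of Theorem \ref{theo:symb} and Proposition \ref{prop:sharp}.

%==============================
\section{Phase Space Analysis}\label{sec:phase}
%==============================

We set $\sigma:=\rho^2$ and write \eqref{eq:sit} as
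\[
\ddot z=-f(t,z)\,z,\qquad f(t,z):=\left(z^2+\sigma(t)\right)^{-3/2}.
\]
The function $\sigma$ is smooth, even and $2\pi$-periodic, and $0<\sigma<1$.

\begin{lemma}\label{lem:sigma}
For all $a,b\in\RR$ and all $s,\psi\in[0,\pi]$ we have
\begin{align}
|\sigma(a)-\sigma(b)|&\le\frac e2\dist(a-b,2\pi\ZZ),\label{eq:sig_up}\\
\sigma(s+\psi)-\sigma(s-\psi)&\ge\frac e2\sin s\,\sin\psi .\label{eq:sig_low}
\end{align}
\end{lemma}

\begin{proof}
Kepler's equation gives $\dot\sigma=\frac e2\sin E$, whence \eqref{eq:sig_up}.

Let $t\in[0,\pi]$, so that $t\le E\le\pi$. If $E\le\pi/2$ then $\sin E\ge\sin t$. If $E>\pi/2$ we use
$\dd t/\dd E\le2$, which gives $\pi-E\ge(\pi-t)/2$ and $\sin E\ge\cos(t/2)\ge\frac12\sin t$.
In both cases $\dot\sigma\ge\frac e4\sin t$. Hence the even periodic function $\sigma(t)+\frac e4\cos t$ is a
nonincreasing function of $\cos t$. Since
\[
\cos(s-\psi)-\cos(s+\psi)=2\sin s\sin\psi\ge0,
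\]
inequality \eqref{eq:sig_low} follows.
\end{proof}

A solution is strictly concave where it is positive. Along a parabolic arc we therefore have $\dot z>0$.
Moreover $z\to+\infty$, since otherwise $\ddot z$ would eventually stay below a negative constant.
So we can use the height $y$ as independent variable. Let $T(y)$ be the time at which the arc reaches the height $y$,
and let $K(y)$ be the value of $\dot z^2/2$ at that time. Then
\begin{equation}\label{eq:KT}
K(y)=\int_y^{+\infty}\frac{\zeta\dd\zeta}{\left(\zeta^2+\sigma(T(\zeta))\right)^{3/2}},\qquad
T'(y)=\left(2K(y)\right)^{-1/2}.
\end{equation}
From $0<\sigma<1$ we obtain
\begin{equation}\label{eq:Kbounds}
(y^2+1)^{-1/2}\le K(y)\le y^{-1}.
\end{equation}
Integrating, and using Jensen's inequality for the upper bound, we get
\begin{equation}\label{eq:Tbounds}
\frac{\sqrt2}{3}\,y^{3/2}\le T(y)-T(0)\le\frac{y}{\sqrt2}\left(1+\frac{y^2}{3}\right)^{1/4}.
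\end{equation}

For any continuous function $T$ on $[1,+\infty)$, let $\mathcal K[T]$ denote the integral in \eqref{eq:KT}.
It satisfies \eqref{eq:Kbounds}. The next lemma shows that above the height $1$ the motion depends only weakly on the phase of the primaries.

\begin{lemma}\label{lem:contr}
Let $T_1,T_2$ be continuous on $[1,+\infty)$, and set
\[
K_i=\mathcal K[T_i],\qquad d^*=\sup_{y\ge1}\dist\left(T_1(y)-T_2(y),2\pi\ZZ\right).
\]
Then
\begin{gather}
|K_1(y)-K_2(y)|\le\frac{e\,d^*}{4y^3}\qquad\text{for }y\ge1,\label{eq:dK}\\
\int_1^{+\infty}\left|(2K_1)^{-1/2}-(2K_2)^{-1/2}\right|\dd y\le0.21\,d^* .\label{eq:dT}
\end{gather}
\end{lemma}

\begin{proof}
The derivative of $\zeta(\zeta^2+\sigma)^{-3/2}$ with respect to $\sigma$ is at most $\frac32\zeta^{-4}$ in absolute value.
Together with \eqref{eq:sig_up} this gives \eqref{eq:dK}.
By \eqref{eq:Kbounds}, the integrand in \eqref{eq:dT} is at most $2^{-3/2}(y^2+1)^{3/4}|K_1-K_2|$.
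Since $(y^2+1)^{3/4}\le y^{3/2}+\frac34y^{-1/2}$, the integral is at most
\[
\frac{d^*}{8\sqrt2}\int_1^{+\infty}\left(y^{-3/2}+\frac34y^{-7/2}\right)\dd y=\frac{2.3}{8\sqrt2}\,d^*\le0.21\,d^*.\qedhere
\]
\end{proof}

The existence and smoothness of the manifold of parabolic arcs are classical \cite{McG,Mos}.
We also need to know that the arcs never cross each other, so we give a direct proof.

\begin{proposition}\label{prop:field}
Exactly one parabolic arc $z_\tau$ issues from each $\tau\in\RR$. The corresponding functions $T_\tau(y)$ and $K_\tau(y)$
are of class $\cont^1$ in $(\tau,y)\in\RR\times[0,+\infty)$, and
\[
\partial_\tau T_\tau(y)>0,\qquad T_{\tau+2\pi}=T_\tau+2\pi .
\]
In particular, $v(\tau)=\sqrt{2K_\tau(0)}$ is of class $\cont^1$ and $2\pi$-periodic.
\end{proposition}

\begin{proof}
Let $X$ be the set of continuous functions $T$ on $[1,+\infty)$ such that $T(y)-\frac{\sqrt2}{3}y^{3/2}$ is bounded, with the
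uniform distance. For $\theta\in\RR$ define
\[
\mathcal F_\theta[T](y):=\theta+\int_1^y\left(2\mathcal K[T]\right)^{-1/2}\dd\zeta .
\]
By \eqref{eq:Kbounds} the integrand equals $\sqrt{\zeta/2}+O(\zeta^{-3/2})$, so $\mathcal F_\theta$ maps $X$ into itself.
It is a contraction by \eqref{eq:dT}, and it is of class $\cont^1$ in $(\theta,T)$ because $\ddot\sigma$ is bounded.
Its fixed point $T^\theta$ is therefore a $\cont^1$ function of $\theta$ with values in $X$. In particular
$\partial_\theta T^\theta(y)$ is bounded in $y$.

By \eqref{eq:KT}, $T^\theta$ describes the only solution $z^\theta$ which has height $1$ at time $\theta$, stays positive afterwards, and
satisfies $\dot z\to0$. By concavity its backward continuation reaches zero, with nonzero speed, at a time $\tau(\theta)$.
The function $\tau(\theta)$ is of class $\cont^1$, and $\tau(\theta+2\pi)=\tau(\theta)+2\pi$.

Let $\xi:=\partial_\theta z^\theta$ and write $z=z^\theta$. Above the height $1$ we have $\xi=-\dot z\,\partial_\theta T^\theta$.
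Hence $\xi(\theta)<0$, and $\xi\to0$ as $t\to+\infty$. The linearized equation gives
\[
\frac{\dd}{\dd t}\left(z\dot\xi-\xi\dot z\right)=-z^2\,\partial_zf\,\xi ,
\]
and the right hand side has the sign of $\xi$ when $z>0$.

Suppose that $\xi(t_*)=0$ for some $t_*\ge\tau(\theta)$. Replacing $\xi$ with $-\xi$ if necessary, we may assume $\dot\xi(t_*)>0$.
Then $z\dot\xi-\xi\dot z$ is nonnegative at $t_*$ and increases as long as $\xi>0$. So $\xi/z$ is positive and increasing on
$(t_*,+\infty)$, which contradicts $\xi\to0$. Therefore $\xi<0$ on $[\tau(\theta),+\infty)$.

It follows that the time at which $z^\theta$ reaches any given height $y\ge0$ has the positive derivative $-\xi/\dot z$ with respect
to $\theta$. For $y=0$ this says that $\theta\mapsto\tau(\theta)$ is a $\cont^1$ diffeomorphism of $\RR$, and the proposition follows.
\end{proof}

%===============================
\section{Constrained Minimizers}\label{sec:constr}
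%===============================

For every $\tau$ we join an incoming and an outgoing parabolic arc:
\[
x_\tau(t):=\begin{cases}z_\tau(t)&\text{if }t\ge\tau,\\-z_{-\tau}(-t)&\text{if }t\le\tau.\end{cases}
\]
This path solves \eqref{eq:sit} for $t\ne\tau$.

\begin{definition}
The \emph{velocity jump} of $x_\tau$ is
\[
\vjump(\tau):=\dot x_\tau(\tau^+)-\dot x_\tau(\tau^-)=v(\tau)-v(-\tau).
\]
\end{definition}

By Proposition \ref{prop:field}, a parabolic trajectory with crossing time $\tau$ must coincide with $x_\tau$.
So it exists if and only if $\vjump(\tau)=0$. The next lemma shows that $x_\tau$ minimizes the action under the constraint
$w(\tau)=0$, and it compares different constraints.

\begin{lemma}\label{lem:constr}
There exists an even $2\pi$-periodic function $S\in\cont^1(\RR)$, with
\begin{equation}\label{eq:Sprime}
S'(\tau)=K_\tau(0)-K_{-\tau}(0)=\frac{v(\tau)+v(-\tau)}{2}\,\vjump(\tau),
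\end{equation}
which has the following property. Let $a<\tau<b$, and let $w\in H^1(a,b)$ agree with $x_\tau$ at $a$ and $b$.
If $w(\tau')=0$, then
\[
\action([a,b];w)\ge\action([a,b];x_\tau)+S(\tau')-S(\tau).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:field} the graphs of the parabolic arcs foliate the half plane $\{(t,y):y\ge0\}$.
Their slopes define a $\cont^1$ function $p(t,y)$, which is $2\pi$-periodic in $t$ and satisfies
$\partial_tp+p\,\partial_yp=\partial_yV$. Hence there is a function $\Phi(t,y)$ with
\[
\partial_y\Phi=p,\qquad\partial_t\Phi=V-\tfrac12p^2 .
\]
The difference $\Phi(t+2\pi,y)-\Phi(t,y)$ is constant. It equals zero, because $V-\frac12p^2\to0$ uniformly as $y\to+\infty$
by \eqref{eq:Kbounds}. We set
\[
S(\tau):=-\Phi(\tau,0)-\Phi(-\tau,0).
\]
Since $V(\cdot,0)$ is even, \eqref{eq:Sprime} holds.

For any path $w$, writing $y=|w|$, we have almost everywhere
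\[
\frac12\dot w^2+V(t,w)-\frac{\dd}{\dd t}\Phi(t,y)=\frac12\left(\dot y-p(t,y)\right)^2\ge0,
\]
with equality along parabolic arcs. We apply this to $w(t)$ on $[\tau',b]$ and to $w(-t)$ on $[-\tau',-a]$, and obtain
\[
\action([a,b];w)\ge\Phi(b,|w(b)|)+\Phi(-a,|w(a)|)+S(\tau').
\]
Equality holds for $w=x_\tau$ and $\tau'=\tau$, and the lemma follows.
\end{proof}

%===============================
\section{Sign of the Velocity Jump}\label{sec:jump}
%===============================

Let $0<\tau<\pi$. The arc issuing from $\tau$ starts while the primaries are separating, and the arc issuing from $-\tau$ starts
while they are approaching each other. For half a period the first arc is attracted less than the second, and afterwards the
comparison alternates. We show that the first half period outweighs all the others.

\begin{proposition}\label{prop:key}
Let $e\in(0,1)$ and $0<\tau<\pi$, and set
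\[
d(y):=\dist\left(T_\tau(y)-T_{-\tau}(y),2\pi\ZZ\right).
\]
Then $d(1)>0$ and
\[
K_{-\tau}(0)-K_\tau(0)\ge\frac{e\,d(1)}{1000}.
\]
\end{proposition}

\begin{proof}
We define $s=s(y)$ and $\psi=\psi(y)$ by
\[
T_\tau=s+\psi,\qquad T_{-\tau}=s-\psi .
\]
Since $-\tau<\tau<2\pi-\tau$, Proposition \ref{prop:field} gives $0<\psi<\pi$. Hence
\[
d=2\min(\psi,\pi-\psi)>0,\qquad\sin\psi\ge d/\pi .
\]
Let $d^*:=\sup_{y\ge1}d(y)$. By \eqref{eq:KT} and \eqref{eq:dT}, the total variation of $T_\tau-T_{-\tau}$ on $[1,+\infty)$ is at most
$0.21\,d^*$. Therefore
\begin{equation}\label{eq:dlow}
d(y)\ge0.79\,d^*\qquad\text{for every }y\ge1 .
\end{equation}
The function $s$ is the mean of the times that the two arcs take to reach the height $y$, so it lies between the two bounds in
\eqref{eq:Tbounds}. In particular
\[
0\le s\le3\ \text{ on }[0,3],\qquad
0.47\le s\le1.23\ \text{ on }[1,\tfrac32],\qquad
0.86\le s\le2.35\ \text{ on }[\tfrac32,\tfrac52].
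\]
Thus $\sin s\ge0$ on the first interval, $\sin s\ge0.45$ on the second, and $\sin s\ge0.71$ on the third.

By \eqref{eq:KT},
\begin{equation}\label{eq:split}
K_{-\tau}(0)-K_\tau(0)=\int_0^3g(y)\dd y+K_{-\tau}(3)-K_\tau(3),
\end{equation}
where
\[
g(y):=\frac{y}{\left(y^2+\sigma(s-\psi)\right)^{3/2}}-\frac{y}{\left(y^2+\sigma(s+\psi)\right)^{3/2}} .
\]
For $y\in[0,3]$ we have $s\in[0,\pi]$. The mean value theorem, the bound $\sigma<1$ and \eqref{eq:sig_low} then give
\[
g(y)\ge\frac{3y}{2(y^2+1)^{5/2}}\cdot\frac e2\sin s\sin\psi
\ge\frac{3y}{2(y^2+1)^{5/2}}\cdot\frac{e\,d(y)}{2\pi}\sin s\ge0 .
\]
The first factor has the primitive $-\frac12(y^2+1)^{-3/2}$, so its integrals over $[1,\frac32]$ and $[\frac32,\frac52]$ exceed
$0.0914$ and $0.0597$ respectively. We keep only these two intervals and use \eqref{eq:dlow}:
\[
\int_0^3g\dd y\ge\frac{0.79\,e\,d^*}{2\pi}\left(0.45\cdot0.0914+0.71\cdot0.0597\right)\ge0.0104\,e\,d^*.
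\]
On the other hand, \eqref{eq:dK} gives
\[
|K_{-\tau}(3)-K_\tau(3)|\le\frac{e\,d^*}{108}\le0.0093\,e\,d^*.
\]
Substituting in \eqref{eq:split}, we find $K_{-\tau}(0)-K_\tau(0)\ge0.0011\,e\,d^*$, and $d^*\ge d(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Proposition \ref{prop:key}, $\vjump<0$ on $(0,\pi)$. Since $\vjump$ is odd and $2\pi$-periodic, it vanishes exactly on $\pi\ZZ$.
This proves the first statement.

The function $\partial_\tau T_\tau(1)$ is continuous, periodic and positive, so it has a positive minimum $\gamma$, which depends on $e$.
For $0<\tau<\pi$ we have
\[
T_\tau(1)-T_{-\tau}(1)\ge2\gamma\tau,\qquad T_{2\pi-\tau}(1)-T_\tau(1)\ge2\gamma(\pi-\tau).
\]
Hence $d(1)\ge2\gamma\min(\tau,\pi-\tau)$, and Proposition \ref{prop:key} yields
\[
v(-\tau)^2-v(\tau)^2\ge\frac{e\gamma}{250}\min(\tau,\pi-\tau).
\]
Letting $\tau\to0^+$ and $\tau\to\pi^-$ we obtain $v'(0)<0<v'(\pi)$. At these points the two curves \eqref{eq:curves} have
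opposite nonzero slopes, so they are transversal.

Finally, by \eqref{eq:Sprime} the function $S$ decreases on $(0,\pi)$, so it attains its global minimum at $\pi$.
If $a<\pi<b$, every path that agrees with $x_\pi$ at $a$ and $b$ vanishes somewhere. Lemma \ref{lem:constr} then shows that $x_\pi$
minimizes the action on $[a,b]$, and hence on all its subintervals.
\end{proof}

At $\tau=\pi/2$ the estimate takes a form which is uniform in $e$.

\begin{corollary}\label{coro:unif}
For every $e\in(0,1)$,
\[
v\left(-\frac\pi2\right)\ge\left(1+\frac{e}{2500}\right)v\left(\frac\pi2\right).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:Tbounds}, every parabolic arc reaches the height $1$ after a time between $0.47$ and $0.76$.
So for $\tau=\pi/2$ we have $d(1)\ge\pi-0.29$, and Proposition \ref{prop:key} gives
\[
K_{-\pi/2}(0)-K_{\pi/2}(0)\ge e/400 .
\]
The arc issuing from $\pi/2$ reaches the height $3$ before the time $3\pi/2$, again by \eqref{eq:Tbounds}.
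Since $\sigma\ge1/4$ on $[\pi/2,3\pi/2]$, formulas \eqref{eq:KT} and \eqref{eq:Kbounds} give $K_{\pi/2}(0)\le2+\frac13$.
Therefore $K_{-\pi/2}(0)/K_{\pi/2}(0)\ge1+e/1000$, and we take square roots.
\end{proof}

%=======================================
\section{Proof of Theorem \ref{theo:symb} and Proposition \ref{prop:sharp}}\label{sec:other}
%=======================================

We prescribe all the crossing times, join them with arcs of constant sign, and then adjust the times so that all velocity
jumps vanish. Long arcs are close to parabolic ones, so the sign of each jump is governed by Corollary \ref{coro:unif}.
The last step is an argument of Poincar\'e--Miranda type, of the kind used in \cite{BT} for a billiard problem.

We shall use two elementary facts. First, if a solution is positive between two consecutive zeros $\tau<\tau'$ and has maximum $Z$,
then $f\ge(Z^2+1)^{-3/2}$ along it. Sturm's comparison theorem gives
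\begin{equation}\label{eq:sturm}
\tau'-\tau\le\pi(Z^2+1)^{3/4}.
\end{equation}
Second, let $z_1,z_2$ be solutions which vanish at $\tau$, with $0<\dot z_1(\tau)<\dot z_2(\tau)$. The derivative of
$z_1\dot z_2-z_2\dot z_1$ is $z_1z_2\,(f(t,z_1)-f(t,z_2))$, which is positive as long as $z_2>z_1>0$. Hence
\begin{equation}\label{eq:order}
z_1\dot z_2-z_2\dot z_1>0\quad\text{after $\tau$, up to and including the next zero of $z_1$.}
\end{equation}
In particular, $z_2/z_1$ is increasing there.

\begin{lemma}\label{lem:arcs}
If $\tau'-\tau\ge4\pi$, there is exactly one solution which vanishes at $\tau$ and $\tau'$ and is positive in between.
Its initial speed $u(\tau,\tau')$ is a continuous function of $(\tau,\tau')$, and
\[
1<\frac{v(\tau)}{u(\tau,\tau')}\le1+C_0(\tau'-\tau)^{-2/3},
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Consider the solution $z$ with $z(\tau)=0$ and $\dot z(\tau)=u>0$. If $u\ge v(\tau)$, it never returns to zero, by \eqref{eq:order}.
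Let $u<v(\tau)$. If $z$ stayed positive, then \eqref{eq:order} would give $0<\dot z<\dot z_\tau$, and $z$ would be a second
parabolic arc issuing from $\tau$. So $z$ has a next zero $\tau'$.

This zero is continuous in $(\tau,u)$, and it is strictly increasing in $u$ by \eqref{eq:order}. It tends to $+\infty$ as $u\to v(\tau)$,
and $\tau'-\tau<4\pi$ for small $u$ by \eqref{eq:sturm}. This proves existence, uniqueness, continuity and the lower bound.

Let $Z$ be the maximum of $z$ on $[\tau,\tau']$. By \eqref{eq:sturm} we have $Z\ge2$ and $Z\ge c_0(\tau'-\tau)^{2/3}$, with $c_0>0$ absolute.
Define $T(y)$ and $K(y)$ along the ascending part of $z$, as in Section \ref{sec:phase}. For $1\le y\le Z/2$,
\begin{equation}\label{eq:Klow}
K(y)\ge(y^2+1)^{-1/2}-(4y^2+1)^{-1/2}\ge\frac{1}{5y}.
\end{equation}
Fix such a $y$, and set
\[
t=T(y),\qquad R=\frac{z_\tau(t)}{y},\qquad\delta(y)=K_\tau(y)-K(y).
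\]
By \eqref{eq:order} we have $R\ge v(\tau)/u>1$ and $\dot z_\tau(t)\ge R\dot z(t)$. The arc $z_\tau$ is concave and passes the
height $y$ before the time $t$. Therefore
\[
K_\tau(y)\ge R^2K(y),\qquad(R-1)y\ge\left(T(y)-T_\tau(y)\right)\sqrt{2K(y)} .
\]
These two inequalities give
\begin{equation}\label{eq:R}
R-1\le\frac{\delta(y)}{2K(y)},\qquad0<T(y)-T_\tau(y)\le\frac{y\,\delta(y)}{(2K(y))^{3/2}} .
\end{equation}
Both $K$ and $K_\tau$ have a derivative of the form $-y(y^2+\sigma)^{-3/2}$. By \eqref{eq:sig_up}, \eqref{eq:Klow} and \eqref{eq:R},
\[
|\delta'(y)|\le\frac34\,y^{-4}\left(T(y)-T_\tau(y)\right)\le3\,y^{-3/2}\,\delta(y).
\]
Gronwall's lemma and \eqref{eq:Kbounds} yield $\delta(1)\le\exp(6)\,\delta(Z/2)\le2\exp(6)/Z$.
Using \eqref{eq:R} and \eqref{eq:Klow} at $y=1$, we conclude that $v(\tau)/u-1\le5\exp(6)/Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:symb}]
Choose integers $N_k$ with $N_{k+1}-N_k=n_k$, and set
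\[
I_k:=2\pi N_k+\left[\frac\pi2,\frac{3\pi}2\right].
\]
If $\tau_k\in I_k$ for all $k$, then $[\tau_k,\tau_{k+1})$ contains exactly $n_k$ pericenter passages, and
$\tau_{k+1}-\tau_k\ge\pi n_k$. We fix the absolute constant $C\ge4$ so large that
\[
C_0(\pi C)^{-2/3}<\frac1{2500}.
\]
Then $C_0(\tau_{k+1}-\tau_k)^{-2/3}<e/2500$ for all $k$.

We join the times $\tau_k$ with the arcs of Lemma \ref{lem:arcs}, taken with alternating signs. By reversibility, the speed of arrival at
$\tau_k$ is $u(-\tau_k,-\tau_{k-1})$. So the resulting path solves \eqref{eq:sit} on $\RR$ if and only if all the jumps
\[
G_k:=u(\tau_k,\tau_{k+1})-u(-\tau_k,-\tau_{k-1})
\]
vanish. If $\tau_k$ is the left end of $I_k$, then Lemma \ref{lem:arcs} and Corollary \ref{coro:unif} give
\[
u(\tau_k,\tau_{k+1})<v\left(\frac\pi2\right)\le\frac{v(-\pi/2)}{1+e/2500}<u(-\tau_k,-\tau_{k-1}),
\]
that is, $G_k<0$. If $\tau_k$ is the right end, then $\tau_k\equiv-\pi/2$ modulo $2\pi$. The two speeds exchange their roles, and $G_k>0$.

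Consider the map of $\prod_kI_k$ into itself whose $k$-th component is the point of $I_k$ nearest to $\tau_k-G_k$.
It is continuous in the product topology, so it has a fixed point by the Schauder--Tychonoff theorem.
By the signs just found, no component of the fixed point is an end of its interval. Hence $G_k=0$ for all $k$, and we have a solution that
realizes $(n_k)$.

If $n_k\to+\infty$, this solution is unbounded by \eqref{eq:sturm} and has arbitrarily large zeros, so it is oscillatory.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We may assume that $N$ is an integer. Since $N\ge1$, it is enough to consider small $e$, and we take $e\le1/2$.
Consider a solution which realizes a sequence with $n_0=N$ and $n_1=n$. Let $Z$ and $Z'$ be the maxima of $|z|$ on
$[\tau_0,\tau_1]$ and $[\tau_1,\tau_2]$.

We compute the kinetic energy at $\tau_1$ by integrating the force along each of the two adjacent arcs.
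Since $(1-e)/2\le\rho\le(1+e)/2$, we obtain
\[
\frac{2}{1+e}-\frac1{Z'}\le\frac12\dot z(\tau_1)^2\le\frac{2}{1-e}-\frac{1}{\sqrt{Z^2+1}} .
\]
Consequently
\[
(Z^2+1)^{-1/2}\le\frac{16}{3}\,e+\frac1{Z'} .
\]
Along the first arc $\dot z^2\le2/|z|$, and its duration is at most $2\pi(N+1)$. Hence $Z^{3/2}\le3\pi(N+1)/\sqrt2$.
On the other hand, $Z'\to+\infty$ as $n\to+\infty$, by \eqref{eq:sturm}. It follows that
\[
1+\left(\frac{3\pi(N+1)}{\sqrt2}\right)^{4/3}\ge\left(\frac{3}{16\,e}\right)^2,
\]
which gives $N\ge ce^{-3/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale}
V.~M. Alekseev.
\newblock Quasirandom dynamical systems. I, II, III.
\newblock {\em Math. USSR-Sb.}, 5:73--128, 1968; 6:505--560, 1968; 7:1--43, 1969.

\bibitem{BT}
S.~Baranzini and S.~Terracini.
\newblock Analytic rigidity and symbolic dynamics for two-centre billiards.
\newblock Preprint, arXiv:2609.02310, 2026.

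\bibitem{BTV1}
V.~Barutello, S.~Terracini, and G.~Verzini.
\newblock Entire parabolic trajectories as minimal phase transitions.
\newblock {\em Calc. Var. Partial Differential Equations}, 49:391--429, 2014.

\bibitem{BTV2}
V.~Barutello, S.~Terracini, and G.~Verzini.
\newblock Entire minimal parabolic trajectories: the planar anisotropic {K}epler problem.
\newblock {\em Arch. Ration. Mech. Anal.}, 207:583--609, 2013.

\bibitem{CY}
K.-C. Chen and G.~Yu.
\newblock Marchal-type lemmas for the restricted $(N+1)$-body problem with their applications.
\newblock Preprint, arXiv:2610.22849, 2026.

\bibitem{DH}
H.~Dankowicz and P.~Holmes.
\newblock The existence of transverse homoclinic points in the {S}itnikov problem.
\newblock {\em J. Differential Equations}, 116:468--483, 1995.

\bibitem{GP}
A.~Garc\'ia and E.~P\'erez-Chavela.
\newblock Heteroclinic phenomena in the {S}itnikov problem.
\newblock In {\em Hamiltonian Systems and Celestial Mechanics (P\'atzcuaro, 1998)}. World Scientific, 2000.

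\bibitem{GMS}
M.~Guardia, P.~Mart\'in, and T.~M. Seara.
\newblock Oscillatory motions for the restricted planar circular three body problem.
\newblock {\em Invent. Math.}, 203:417--492, 2016.

\bibitem{MV}
E.~Maderna and A.~Venturelli.
\newblock Globally minimizing parabolic motions in the {N}ewtonian $N$-body problem.
\newblock {\em Arch. Ration. Mech. Anal.}, 194:283--313, 2009.

\bibitem{McG}
R.~McGehee.
\newblock A stable manifold theorem for degenerate fixed points with applications to celestial mechanics.
\newblock {\em J. Differential Equations}, 14:70--88, 1973.

\bibitem{Mos}
J.~Moser.
\newblock {\em Stable and Random Motions in Dynamical Systems}.
\newblock Annals of Mathematics Studies, 77. Princeton University Press, 1973.

\bibitem{PT}
J.~Paradela and S.~Terracini.
\newblock Oscillatory motions in the restricted 3-body problem: a functional analytic approach.
\newblock Preprint, 2022.

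\bibitem{Shi}
M.~Shibayama.
\newblock Variational construction of orbits realizing symbolic sequences in the planar {S}itnikov problem.
\newblock {\em Regul. Chaotic Dyn.}, 24:202--211, 2019.

\bibitem{Sit}
K.~Sitnikov.
\newblock The existence of oscillatory motions in the three-body problem.
\newblock {\em Soviet Phys. Dokl.}, 5:647--650, 1960.

\end{thebibliography}
\end{document}
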